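\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\theoremstyle{definition}
\newtheorem{prob}{Problem}

\DeclareMathOperator{\cc}{cc}
\def\k{\mathbf{k}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title[Linear strand of balanced pseudomanifolds]
{The linear strand of balanced pseudomanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A $(d-1)$-dimensional simplicial complex is \emph{balanced} if its graph is
  $d$-colorable. We prove the conjecture of Juhnke-Kubitzke and Venturello
  that, for $d\geq4$, stacked cross-polytopal spheres maximize the graded Betti
  numbers in the linear strand among balanced normal pseudomanifolds with the
  same number of vertices. Our bound holds for any number of vertices and does
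  not need normality. We also show that a balanced normal pseudomanifold which
  attains it in a single nontrivial degree is a stacked cross-polytopal sphere.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Migliore and Nagel~\cite{MN} found sharp upper bounds for the graded Betti
numbers $\beta_{i,j}$ of the face ring of a simplicial polytope with a given
$h$-vector. For a general simplicial complex $\Delta$, the numbers
$\beta_{k-1,k}(\Delta)$, which form the \emph{linear strand}, depend only on the
graph of $\Delta$. Indeed, by Hochster's formula, over any field and for
$k\geq1$, the number $\beta_{k-1,k}(\Delta)$ equals
\begin{equation}\label{eq:bk}
  b_k(\Delta):=\sum_{\substack{W\subset V\\ |W|=k}}\bigl(\cc(\Delta|_W)-1\bigr).
\end{equation}
Here $V$ is the vertex set, $\Delta|_W$ is the subcomplex induced on $W$, and
$\cc$ counts connected components. Note that \eqref{eq:bk} gives
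$b_0(\Delta)=-1$.

Choi and Kim~\cite{CK2} call these the \emph{special graded Betti numbers}. They
used them to prove that certain $3$-dimensional polytopes are determined by
their graded Betti numbers. Their method is to control $b_k$ under connected
sums, to find the maximum of one $b_k$, and to recognize a polytope from the fact
that it attains this maximum. In this paper we prove results of a similar kind for
balanced pseudomanifolds.

Let $\Delta$ be a pure $(d-1)$-dimensional complex. Two facets are
\emph{adjacent} if they share a \emph{ridge}, that is, a face with $d-1$
vertices. We call $\Delta$ a \emph{pseudomanifold} if every ridge lies in exactly
two facets and any two facets are joined by a chain of adjacent facets. It is
\emph{normal} if, in addition, all faces of dimension at most $d-3$ have
connected links. For example, every connected closed triangulated manifold is a
normal pseudomanifold. The complex $\Delta$ is \emph{balanced} if $V$ is
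partitioned into \emph{color classes} $V_1,\dots,V_d$ so that each facet has one
vertex in each class.

The smallest balanced pseudomanifold is the boundary $C_d^*$ of the
$d$-dimensional cross-polytope. A \emph{connected sum} of two complexes is formed
by identifying a facet of one with a facet of the other and deleting this facet.
A connected sum of one or more copies of $C_d^*$ is called a \emph{stacked
  cross-polytopal sphere}. It is balanced, and its number of vertices is a
multiple of $d$.

Murai~\cite[Lemma~5.6]{Mu} proved that $b_k(\Delta)\leq(k-1)\binom{n-d}{k}$ for a
normal pseudomanifold of dimension $d-1\geq2$ with $n$ vertices. By Terai and
Hibi~\cite{TH}, stacked spheres attain this bound. In the balanced case, the
lower bound theorem of Goff, Klee and Novik~\cite{GKN} and of Klee and
Novik~\cite{KN} says that stacked cross-polytopal spheres have the fewest edges,
or equivalently the largest $b_2$. Juhnke-Kubitzke and Venturello~\cite{JV} used
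this theorem to obtain an upper bound for every $b_k$ of a balanced normal
pseudomanifold. They also computed the graded Betti numbers of stacked
cross-polytopal spheres, and conjectured that these give the true maximum.

\begin{conj}[\cite{JV}]\label{conj}
  Let $d\geq4$ and let $n$ be a multiple of $d$. Let $\Delta$ be a balanced
  normal pseudomanifold and $\Gamma$ a stacked cross-polytopal sphere, both of
  dimension $d-1$ and with $n$ vertices. Then $b_k(\Delta)\leq b_k(\Gamma)$ for
  all $k$.
\end{conj}

We prove this conjecture in a stronger form. For $n\geq2d$, put
\[
m_k(n,d)=\frac{n-2d}{d}\binom{n-d}{k}-\frac{n-d}{d}\binom{n-2d}{k}
+(n-d)\binom{n-2d}{k-2},
\]
where $\binom pq=0$ unless $0\leq q\leq p$. If $d$ divides $n$, then
$m_k(n,d)=b_k(\Gamma)$; see Section~\ref{sec:sum}.

\begin{thm}\label{thm:max}
  Let $d\geq4$ and let $\Delta$ be a balanced $(d-1)$-dimensional
  pseudomanifold with $n$ vertices. Then $b_k(\Delta)\leq m_k(n,d)$ for all
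  $k\geq1$. In particular, Conjecture~\ref{conj} is true.
\end{thm}

The inequality is false for $d=3$, as we show at the end of
Section~\ref{sec:max}. Both sides vanish if $k=1$ or $k>n-d$. Each of the
remaining values of $k$ is enough to recognize the extremal complexes. For $k=2$
this is a theorem of Klee and Novik~\cite{KN}, to which we reduce the other
cases.

\begin{thm}\label{thm:rigid}
  Let $d\geq4$ and let $\Delta$ be a balanced normal $(d-1)$-dimensional
  pseudomanifold with $n$ vertices. If $b_k(\Delta)=m_k(n,d)$ for some $k$ with
  $2\leq k\leq n-d$, then $\Delta$ is a stacked cross-polytopal sphere.
\end{thm}

Table~\ref{tab} shows the values for $d=4$ and $n=12$.

\begin{table}[ht]
  \begin{tabular}{c|c|c|c|c|c|c|c}
    $k$ & 2 & 3 & 4 & 5 & 6 & 7 & 8\\ \hline
    all & 28 & 112 & 210 & 224 & 140 & 48 & 7\\ \hline
    balanced & 24 & 80 & 116 & 88 & 36 & 8 & 1
  \end{tabular}
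  \medskip
  \caption{The maximum of $b_k$ for $3$-dimensional normal pseudomanifolds with
    $12$ vertices.}
  \label{tab}
\end{table}

The connected sum formula of Choi and Kim recovers the conjectured bound, which is a
fixed contribution per vertex, described by only $d$ numbers. We find $d$
invariants of an arbitrary balanced pseudomanifold which play the same role, and
we bound each of them. For this we use generic linear forms in characteristic
$2$, following the anisotropy method of Papadakis and Petrotou~\cite{PP} and of
Adiprasito, Papadakis and Petrotou~\cite{APP}. Oba~\cite{Ob2} developed a
multigraded version of that method. The identities that we need are proved here
directly.

The paper is arranged as follows. Section~\ref{sec:sum} treats connected sums of
cross-polytopes. In Section~\ref{sec:forms} we define the $d$ invariants, and in
Section~\ref{sec:three} we prove the inequalities which control them.
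Theorem~\ref{thm:max} is proved in Section~\ref{sec:max} and
Theorem~\ref{thm:rigid} in Section~\ref{sec:rigid}.

\section{Connected sums of cross-polytopes}\label{sec:sum}

For a complex $\Delta$ of dimension $d-1\geq2$ with $n$ vertices, let
\[
g(\Delta)=1+(1+t)^{-(n-d)}\sum_{k\geq0}b_k(\Delta)t^k .
\]
The connected sum formula of Choi and Kim~\cite{CK1,CK2} can be stated as
follows. We include its short proof.

\begin{prop}\label{prop:add}
  If $\Delta$ is a connected sum of $\Delta_1$ and $\Delta_2$, then
  $g(\Delta)=g(\Delta_1)+g(\Delta_2)$.
\end{prop}
\begin{proof}
  Let $F$ be the identified facet and let $W_i=W\cap V(\Delta_i)$. Since $F$ is a
  clique, $\cc(\Delta|_W)-1$ equals
  $(\cc(\Delta_1|_{W_1})-1)+(\cc(\Delta_2|_{W_2})-1)$ if $W$ meets $F$, and is
  larger by one otherwise. Multiply by $t^{|W|}$, sum over all $W$, and divide by
  $(1+t)^{n-d}$.
\end{proof}

The only nonzero special graded Betti numbers of $C_d^*$ are $b_0=-1$ and
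$b_2=d$. A stacked cross-polytopal sphere $\Gamma$ with $n$ vertices has $(n-d)/d$
summands. Hence
\[
g(\Gamma)=\frac{n-d}{d}\cdot\frac{(1+t)^d-1+dt^2}{(1+t)^d}.
\]
Comparing coefficients gives $b_k(\Gamma)=m_k(n,d)$, as computed in~\cite{JV}.

For arbitrary $n\geq2d$, we write
\[
r=n-d,\qquad N=n-2d,\qquad c_j=\frac rd\binom{d}{j+1}+r\,\delta_{j,1}\quad(j\geq0),
\]
where $\delta$ is the Kronecker delta. Only $c_0,\dots,c_{d-1}$ are nonzero. By
Vandermonde's identity,
\begin{equation}\label{eq:target}
  m_k(n,d)+\binom rk=\sum_{j\geq0}c_j\binom{N}{k-1-j}.
\end{equation}
Our next goal is an upper bound of the same shape for $b_k(\Delta)+\binom rk$.

\section{An upper bound from $d$ linear forms}\label{sec:forms}

\emph{In the sequel, $\Delta$ is a balanced pseudomanifold of dimension
  $d-1\geq2$ with $n$ vertices.} Colors are denoted by $a,b,c,e\in\{1,\dots,d\}$.
Two adjacent facets differ in vertices of the same color. It follows that
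$r_a:=|V_a|-1\geq1$, so $n\geq2d$, and that the graph induced on $V_a\cup V_b$ is
connected for $a\neq b$. Note that $r_1+\dots+r_d=r$.

We work over the field $\k=\F_2(\xi_x:x\in V)$, where the $\xi_x$ are
indeterminates. Let $B$ be a commutative graded $\k$-algebra and let $E$ be a
subspace of $B_1$. The Koszul differential
\begin{gather*}
\partial:\Lambda^iE\otimes B_1\to\Lambda^{i-1}E\otimes B_2,\\
\partial(u_1\wedge\dots\wedge u_i\otimes u)=\sum_{s=1}^i
u_1\wedge\dots\wedge\widehat{u_s}\wedge\dots\wedge u_i\otimes u_su,
\end{gather*}
has no signs in characteristic $2$. Let $z_i(B,E)$ be the dimension of its
kernel. In particular, $z_0(B,E)=\dim B_1$, and $z_i(B,E)=0$ for $i<0$.

Let $R=\k[\Delta]$ be the face ring, that is, the polynomial ring in the vertices
modulo the monomials whose support is not a face. The next two lemmas are
standard; compare \cite[Corollary~8.5]{MN} for Lemma~\ref{lem:koszul}(2).

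\begin{lem}\label{lem:hochster}
  For $k\geq1$, we have $z_{k-1}(R,R_1)=b_k(\Delta)+\binom nk$.
\end{lem}
\begin{proof}
  For $U\subset V$, let $\varepsilon_U$ be the wedge product of the vertices in
  $U$. The map $\partial$ preserves the $\Z^V$-grading. In the squarefree degree
  given by a $k$-set $W$,
  \[
  \partial\sum_{x\in W}u(x)\,\varepsilon_{W\setminus\{x\}}\otimes x
  =\sum_{\{x,y\}}(u(x)+u(y))\,\varepsilon_{W\setminus\{x,y\}}\otimes xy,
  \]
  where $\{x,y\}$ runs over the edges of $\Delta|_W$. So the kernel has dimension
  $\cc(\Delta|_W)$ in this degree. Every other nonzero graded piece is spanned by
  one element $\varepsilon_U\otimes x$ with $x\in U$. Its image contains the
  nonzero term $\varepsilon_{U\setminus\{x\}}\otimes x^2$.
\end{proof}

\begin{lem}\label{lem:koszul}
  \begin{enumerate}
  \item If $E'\subset E\subset B_1$ and $\dim E-\dim E'=p$, then
    \[
    z_i(B,E)\leq\sum_{j\geq0}z_j(B,E')\binom{p}{i-j}.
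    \]
  \item If multiplication by a nonzero $\theta\in B_1$ is injective on $B_1$, and
    $\bar B=B/\theta B$, then
    \[
    z_i(B,B_1)\leq z_i(\bar B,\bar B_1)+\binom{\dim B_1-1}{i}.
    \]
  \end{enumerate}
\end{lem}
\begin{proof}
  Suppose that $E=E'\oplus\k\theta$. Write $\zeta\in\Lambda^iE\otimes B_1$ as
  $\zeta'+\theta\wedge\zeta''$, where $\zeta'\in\Lambda^iE'\otimes B_1$ and
  $\zeta''\in\Lambda^{i-1}E'\otimes B_1$. Then $\partial\zeta=0$ if and only if
  \[
  \partial\zeta''=0\quad\text{and}\quad\partial\zeta'=\theta\zeta'',
  \]
  where $\theta$ multiplies the second tensor factor. The map
  $\zeta\mapsto\zeta''$ shows that $z_i(B,E)\leq z_i(B,E')+z_{i-1}(B,E')$. Part
  (1) follows by induction on $p$.

  For (2), take $E=B_1$ and identify $E'$ with $\bar B_1$. If $\partial\zeta=0$,
  then $\zeta'$ determines $\zeta''$ by injectivity. Moreover, the reduction of
  $\zeta'$ modulo $\theta$ lies in the kernel of $\partial$ for $\bar B$. The
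  reduction map has kernel $\Lambda^iE'\otimes\theta$, which has dimension
  $\binom{\dim B_1-1}{i}$.
\end{proof}

The ring $R$ is $\Z^d$-graded by colors. Following Stanley~\cite{St}, let
\[
\theta_a=\sum_{x\in V_a}x,\qquad A=R/(\theta_1,\dots,\theta_d).
\]
For a function $u:V_a\to\k$, let $[u]$ be the class of $\sum_xu(x)x$ in $A$. These
classes form a space $L_a$ of dimension $r_a$, and $[u]=0$ exactly when $u$ is
constant. We have $A_1=L_1\oplus\dots\oplus L_d$. Since $x^2=x\theta_a$ in $R$ for
$x\in V_a$, we also have $L_aL_a=0$.

For $a\neq b$, the space $L_aL_b$ consists of the functions on the edges $\{x,y\}$
with $x\in V_a$ and $y\in V_b$, modulo those of the form $\alpha(x)+\beta(y)$. By
connectivity, the latter form a space of dimension $|V_a|+|V_b|-1$. Hence, if
$\Delta$ has $f_1$ edges, then
\begin{equation}\label{eq:h2}
  \dim A_2=\sum_{a<b}\dim L_aL_b=f_1-(d-1)n+\binom d2=:h_2(\Delta).
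\end{equation}

Let $w_a$ be the function $x\mapsto\xi_x$ on $V_a$, and put
\[
\omega_a=[w_a],\qquad \Omega=\k\omega_1\oplus\dots\oplus\k\omega_d\subset A_1.
\]
Each $\omega_a$ is nonzero, so $\Omega$ has codimension $N$ in $A_1$. We
abbreviate $z_j(A,E)$ to $z_j(E)$.

\begin{prop}\label{prop:reduce}
  For $k\geq1$, we have
  \[
  b_k(\Delta)+\binom rk\leq z_{k-1}(A_1)\leq
  \sum_{j\geq0}z_j(\Omega)\binom{N}{k-1-j}.
  \]
\end{prop}
\begin{proof}
  We first show that multiplication by $\theta_c$ is injective on the linear
  forms of $R/(\theta_1,\dots,\theta_{c-1})$. By the color grading, it is enough
  to consider a form $\sum_{x\in V_a}u(x)x$ whose product with $\theta_c$ lies in
  $(\theta_1,\dots,\theta_{c-1})$.

  If $a\geq c$, this ideal is zero in the color degree of the product. So the
  product vanishes in $R$. Then $u=0$, because $x\theta_c=x^2$ if $a=c$, and
  every $x\in V_a$ has a neighbor in $V_c$ if $a>c$. If $a<c$, the product equals
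  $\theta_a\sum_{y\in V_c}u'(y)y$ for some $u'$. Thus $u(x)=u'(y)$ on every edge
  between $V_a$ and $V_c$. By connectivity $u$ is constant, so the form is a
  multiple of $\theta_a$.

  Applying Lemma~\ref{lem:koszul}(2) $d$ times, we obtain
  \[
  z_{k-1}(R,R_1)\leq z_{k-1}(A_1)+\sum_{s=n-d}^{n-1}\binom{s}{k-1}
  =z_{k-1}(A_1)+\binom nk-\binom rk .
  \]
  With Lemma~\ref{lem:hochster}, this is the first inequality. The second is
  Lemma~\ref{lem:koszul}(1).
\end{proof}

In view of \eqref{eq:target}, it remains to show that $z_j(\Omega)\leq c_j$. For a
nonempty set $T$ of colors and for $a\neq b$, define
\begin{align*}
  X_T&=\Bigl\{(\ell_a)_{a\in T}\in\bigoplus_{a\in T}L_a:
  \omega_b\ell_a=\omega_a\ell_b\text{ for all }a,b\in T\Bigr\},\\
  Y_{a,b}&=\{\ell\in L_a:\omega_b\ell=0\}.
\end{align*}

\begin{lem}\label{lem:split}
  For $j\geq0$, we have
  \[
  z_j(\Omega)=\sum_{|T|=j+1}\dim X_T+
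  \sum_{|U|=j}\ \sum_{a\in U}\dim\bigcap_{b\in U\setminus\{a\}}Y_{a,b},
  \]
  where $T$ and $U$ are sets of colors, and the empty intersection is $L_a$.
\end{lem}
\begin{proof}
  Let $\omega_U$ be the wedge product of the $\omega_a$ with $a\in U$. We decompose
  $\Lambda^j\Omega\otimes A_1$ by color degree. In the squarefree degree given by
  $T$,
  \[
  \partial\sum_{a\in T}\omega_{T\setminus\{a\}}\otimes\ell_a
  =\sum_{\{a,b\}\subset T}\omega_{T\setminus\{a,b\}}\otimes
  (\omega_b\ell_a+\omega_a\ell_b),
  \]
  so the kernel is $X_T$. The other graded pieces are $\omega_U\otimes L_a$ with
  $a\in U$. There
  $\partial(\omega_U\otimes\ell)=\sum_{b\in U}\omega_{U\setminus\{b\}}\otimes\omega_b\ell$,
  and $\omega_a\ell=0$.
\end{proof}

\section{Inequalities for three colors}\label{sec:three}

In this section we regard a function on $V_a$ as a function on the facets, by
evaluating it at the vertex of color $a$. Products of functions are pointwise.
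For a function $f$ on the facets, let
\[
\av f=\sum_{F\text{ a facet}}f(F).
\]
We say that $f$ \emph{ignores} the color $a$ if it takes the same value on any two
facets which differ only in the vertex of color $a$. The facets are partitioned
into such pairs, and the characteristic is $2$. Hence $\av f=0$ whenever $f$
ignores some color.

We say that $f$ is \emph{$(a,b)$-split} if $f=\alpha+\beta$ for functions $\alpha$
on $V_a$ and $\beta$ on $V_b$. By our description of $L_aL_b$, a sum of products
$\sum_i[u_i][v_i]\in L_aL_b$ is zero if and only if $\sum_iu_iv_i$ is
$(a,b)$-split. We will repeatedly use the following rule:
\begin{equation}\label{eq:rule}
  \av{f f'}=0\quad\text{if $f$ is $(a,b)$-split and $f'$ ignores both $a$ and $b$.}
\end{equation}
It holds because $\alpha f'$ ignores $b$ and $\beta f'$ ignores $a$.

The first lemma is the elementary form of anisotropy that we need; compare
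\cite{PP,APP}.

\begin{lem}\label{lem:square}
  Let $u$ be a function on $V_a$. If $\av{u^2\prod_{c\neq a}w_c}=0$, then $u$ is
  constant.
\end{lem}
\begin{proof}
  For each ridge $\rho$ without a vertex of color $a$, let $x_\rho$ and $x'_\rho$
  be the two vertices which extend it to a facet. The hypothesis reads
  \[
  \sum_\rho\bigl(u(x_\rho)+u(x'_\rho)\bigr)^2\prod_{y\in\rho}\xi_y=0.
  \]
  The squarefree monomials in the $\xi_y$ are linearly independent over the
  subfield $\F_2(\xi_y^2:y\in V)$, which contains all squares. Thus
  $u(x_\rho)=u(x'_\rho)$ for all $\rho$. So $u$ agrees on any two adjacent facets,
  and hence on all facets.
\end{proof}

\begin{prop}\label{prop:direct}
  For each color $a$, the sum $Y_a:=\sum_{b\neq a}Y_{a,b}$ is direct.
\end{prop}
\begin{proof}
  Suppose that $\sum_{b\neq a}[u_b]=0$, where $u_b$ is a function on $V_a$ with
  $[u_b]\in Y_{a,b}$. After adding a constant to one $u_b$, we have
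  $\sum_{b\neq a}u_b=0$. Fix $b$ and let $\pi=\prod_{c\neq a,b}w_c$. Write
  $u_bw_b=\alpha+\beta$, with $\alpha$ on $V_a$ and $\beta$ on $V_b$. Since
  $\alpha u_b\pi$ ignores $b$,
  \[
  \av{u_b^2w_b\pi}=\av{\beta u_b\pi}=\sum_{c\neq a,b}\av{(u_cw_c)(\beta\pi/w_c)}.
  \]
  Each term on the right vanishes by \eqref{eq:rule}, as $u_cw_c$ is
  $(a,c)$-split. By Lemma~\ref{lem:square}, $[u_b]=0$.
\end{proof}

For the rest of this section, fix a set $T=\{a,b,c\}$ of three colors, and let
$\pi=\prod_{e\notin T}w_e$. Let $v=([v_a],[v_b],[v_c])\in X_T$. Then
\[
s_{ab}=w_av_b+v_aw_b,\qquad s_{ac}=w_av_c+v_aw_c,\qquad s_{bc}=w_bv_c+v_bw_c
\]
are split with respect to the indicated pairs. By \eqref{eq:rule}, we have
$\av{s_{ab}v_c\pi}=\av{s_{bc}v_a\pi}=0$. So we may define
\[
Q(v)=\av{w_av_bv_c\pi}=\av{v_aw_bv_c\pi}=\av{v_av_bw_c\pi}.
\]
This does not change if constants are added to $v_a,v_b,v_c$. The following lemma
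is the key step.

\begin{lem}\label{lem:Q}
  If $v\in X_T$ and $Q(v)=0$, then $v=0$.
\end{lem}
\begin{proof}
  Adding the three expressions for $Q(v)$, we get
  \[
  \av{(w_av_bv_c+v_aw_bv_c+v_av_bw_c)\pi}=0.
  \]
  Let $x\in V_a$. We apply the derivation $D=\partial/\partial\xi_x$ of $\k$ to this
  equation, letting $D$ act on the values of functions. Here $Dw_a$ is the
  indicator function $1_x$ of $x$, and $Dw_b=Dw_c=D\pi=0$. Hence
  \[
  \av{1_xv_bv_c\pi}+\av{s_{bc}(Dv_a)\pi}+\av{s_{ac}(Dv_b)\pi}
  +\av{s_{ab}(Dv_c)\pi}=0.
  \]
  The last three terms vanish by \eqref{eq:rule}. Thus $\av{1_xv_bv_c\pi}=0$.
  Multiplying by $\xi_x^2$ and summing over $x\in V_a$, we obtain
  \begin{equation}\label{eq:first}
    \av{w_a^2v_bv_c\pi}=0.
  \end{equation}

  Next, write $s_{ac}=\alpha+\gamma$, with $\alpha$ on $V_a$ and $\gamma$ on $V_c$.
  The function $s_{ab}\alpha\pi$ ignores $c$, and $\av{s_{ab}\gamma\pi}=0$ by
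  \eqref{eq:rule}. So $\av{s_{ab}s_{ac}\pi}=0$. On the other hand,
  \[
  s_{ab}s_{ac}=w_a^2v_bv_c+s_{bc}w_av_a+v_a^2w_bw_c .
  \]
  Multiply by $\pi$ and sum over the facets. The first term contributes zero by
  \eqref{eq:first}, and the second by \eqref{eq:rule}. Therefore
  $\av{v_a^2w_bw_c\pi}=0$, and $[v_a]=0$ by Lemma~\ref{lem:square}. By symmetry,
  $[v_b]=[v_c]=0$.
\end{proof}

We derive two inequalities from Lemma~\ref{lem:Q}.

\begin{prop}\label{prop:XY}
  If $v\in X_T$ and $[v_a]\in Y_a$, then $v=0$. Consequently,
  \[
  \dim X_T+\sum_{e\neq a}\dim Y_{a,e}\leq r_a .
  \]
\end{prop}
\begin{proof}
  Write $v_a=\sum_{e\neq a}u_e$ with $[u_e]\in Y_{a,e}$. Then
  $Q(v)=\sum_{e\neq a}\av{u_ew_bv_c\pi}$.

  If $e\neq c$, then $w_e$ is a factor of $w_b\pi$. Since $u_ew_e$ is
  $(a,e)$-split, the term indexed by $e$ vanishes by \eqref{eq:rule}. For $e=c$,
  we apply \eqref{eq:rule} first to $s_{bc}$ and then to $u_cw_c$, and get
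  \[
  \av{u_cw_bv_c\pi}=\av{u_cv_bw_c\pi}=0.
  \]
  Hence $Q(v)=0$, and $v=0$ by Lemma~\ref{lem:Q}.

  It follows that $X_T$ projects injectively to $L_a/Y_a$. The inequality now
  follows from Proposition~\ref{prop:direct}.
\end{proof}

The proof of the second inequality uses a twisted form of multiplication by
$\omega_a+\omega_b+\omega_c$. In characteristic $0$, the untwisted map was studied
by Cook et al.~\cite{CJMN} for balanced $2$-spheres and by Oba~\cite{Ob1} for
homology manifolds. In characteristic $2$ it is never injective, because its
kernel is $X_T$.

\begin{prop}\label{prop:pairs}
  We have
  \[
  \dim X_{\{a,b\}}+\dim X_{\{b,c\}}+\dim X_{\{a,c\}}\leq r_a+r_b+r_c .
  \]
\end{prop}
\begin{proof}
  Let $\lambda$ be a new indeterminate. After extending scalars to $\k(\lambda)$,
  consider the map on $L_a\oplus L_b\oplus L_c$ given by
  \[
  \Phi(\ell_a,\ell_b,\ell_c)=(\omega_a\ell_b+\omega_b\ell_a,\
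  \omega_b\ell_c+\omega_c\ell_b,\ \omega_a\ell_c+\lambda\omega_c\ell_a).
  \]
  We claim that $\Phi$ is injective. Otherwise, we can clear denominators and
  divide by a power of $\lambda-1$ to find a vector $([v_a],[v_b],[v_c])$ in the
  kernel which is polynomial in $\lambda$ and nonzero at $\lambda=1$. We may take
  the functions $v_a,v_b,v_c$ to have values in $\k[\lambda]$. Rule
  \eqref{eq:rule} remains valid over $\k(\lambda)$. Applying it to the three
  components of $\Phi$ gives
  \begin{gather*}
  \av{w_av_bv_c\pi}=\av{v_aw_bv_c\pi}=\av{v_av_bw_c\pi},\\
  \av{w_av_bv_c\pi}=\lambda\av{v_av_bw_c\pi}.
  \end{gather*}
  Hence $\av{w_av_bv_c\pi}=0$ in $\k[\lambda]$. Setting $\lambda=1$, we get a
  nonzero $v\in X_T$ with $Q(v)=0$. This contradicts Lemma~\ref{lem:Q}, and proves
  the claim.

  The first component of $\Phi$ has rank $r_a+r_b-\dim X_{\{a,b\}}$. The analogous
  formula holds for the second, and also for the third, as one sees by rescaling
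  $\ell_a$. Since $\Phi$ is injective, these three ranks add up to at least
  $r_a+r_b+r_c$. This is the required inequality.
\end{proof}

\section{The maximum of $b_k(\Delta)$}\label{sec:max}

We now average the inequalities of Section~\ref{sec:three} over sets of colors, as
was done for the number of edges in~\cite{GKN}.

\begin{prop}\label{prop:cj}
  Let $d\geq4$. Then $z_j(\Omega)\leq c_j$ for all $j\geq0$. If equality holds for
  some $j\geq3$, then the projection $X_T\to L_a$ is bijective whenever
  $|T|=j+1$ and $a\in T$.
\end{prop}
\begin{proof}
  For $j=0$, both sides equal $r$. For $j\geq1$, we use Lemma~\ref{lem:split}.
  \begin{description}
  \item[Case 1] $j=1$. Summing Proposition~\ref{prop:pairs} over all triples of
    colors gives
    \[
    (d-2)\sum_{|T|=2}\dim X_T\leq\binom{d-1}{2}r .
    \]
    Hence $z_1(\Omega)=r+\sum_{|T|=2}\dim X_T\leq r+(d-1)r/2=c_1$.

  \item[Case 2] $j=2$. Here $z_2(\Omega)=p+q$, where
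    $p=\sum_{|T|=3}\dim X_T$, and $q=\sum\dim Y_{a,b}$ is a sum over ordered pairs
    of distinct colors. Summing Proposition~\ref{prop:XY} over all triples $T$ and
    all $a\in T$ gives
    \[
    3p+\binom{d-1}{2}q\leq\binom{d-1}{2}r .
    \]
    As $d\geq4$, we have $\binom{d-1}{2}\geq3$. Hence
    $p+q\leq\frac13\binom{d-1}{2}r=c_2$.

  \item[Case 3] $j\geq3$. The intersections in Lemma~\ref{lem:split} are zero by
    Proposition~\ref{prop:direct}. Let $|T|=j+1$ and $a\in T$. Suppose that an
    element of $X_T$ has zero component in $L_a$. By Proposition~\ref{prop:XY},
    its restriction to every triple in $T$ containing $a$ is zero, so the element
    is zero. Thus $X_T\to L_a$ is injective, and
    \[
    z_j(\Omega)=\sum_{|T|=j+1}\dim X_T\leq
    \sum_{|T|=j+1}\frac1{j+1}\sum_{a\in T}r_a
    =\frac r{j+1}\binom{d-1}{j}=c_j .
    \]
    If equality holds, then $\dim X_T=r_a$ for all such $T$ and $a$.\qedhere
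  \end{description}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
  By Propositions~\ref{prop:reduce} and~\ref{prop:cj} and by \eqref{eq:target},
  \begin{equation}\label{eq:chain}
    \begin{split}
      b_k(\Delta)+\binom rk\leq z_{k-1}(A_1)
      &\leq\sum_{j\geq0}z_j(\Omega)\binom{N}{k-1-j}\\
      &\leq\sum_{j\geq0}c_j\binom{N}{k-1-j}=m_k(n,d)+\binom rk .
    \end{split}
  \end{equation}
  If $d$ divides $n$, then $m_k(n,d)=b_k(\Gamma)$ by Section~\ref{sec:sum}. This
  proves Conjecture~\ref{conj}.
\end{proof}

The assumption $d\geq4$ was needed only in Case 2, and it cannot be dropped. The
bipyramid $B_n$ with $n\geq8$ vertices is balanced when $n$ is even. It satisfies
$b_{n-4}(B_n)=\binom{n-3}{2}-1$, which is the maximum for irreducible
$3$-polytopes found by Choi and Kim~\cite{CK2}. Thus $b_8(B_{12})=35$, whereas
$m_8(12,3)=27$.

\section{Rigidity of stacked cross-polytopal spheres}\label{sec:rigid}

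Recall the number $h_2(\Delta)=\dim A_2$ from \eqref{eq:h2}. We use the following
result of Klee and Novik.

\begin{thm}[{\cite[Theorems~3.4 and~4.1]{KN}}]\label{thm:KN}
  Let $d\geq4$ and let $\Delta$ be a balanced normal $(d-1)$-dimensional
  pseudomanifold with $n$ vertices. Then $2h_2(\Delta)\geq(d-1)(n-d)$, with
  equality if and only if $\Delta$ is a stacked cross-polytopal sphere.
\end{thm}

Theorem~\ref{thm:rigid} is a consequence of this theorem and the next
proposition. The differentiation in its last case is a form of the perturbation
argument for generic linear maps used in~\cite{Ad}.

\begin{prop}
  Let $d\geq4$. If $b_k(\Delta)=m_k(n,d)$ for some $k$ with $2\leq k\leq n-d$, then
  $2h_2(\Delta)\leq(d-1)r$.
\end{prop}
\begin{proof}
  All inequalities in \eqref{eq:chain} are equalities. In particular,
  \begin{equation}\label{eq:tight}
    z_j(\Omega)=c_j\quad\text{whenever }j\geq0\text{ and }0\leq k-1-j\leq N.
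  \end{equation}
  Note also that $c_1=(d+1)r/2$, and that for every subspace $E\subset A_1$,
  \begin{equation}\label{eq:z1}
    z_1(E)=r\dim E-\dim(EA_1).
  \end{equation}

  \begin{description}
  \item[Case 1] $k=2$. By \eqref{eq:z1} and \eqref{eq:chain},
    \[
    r^2-h_2(\Delta)=z_1(A_1)=rN+c_1=r^2-(d-1)r/2 .
    \]

  \item[Case 2] $k=3$. Assume first that $N\leq1$. Then all color classes, except
    possibly one, say $V_1$, have two vertices. In any facet, we may replace the
    vertex of a color $a\neq1$ by the other vertex of that color. So every choice
    of one vertex from each class is a facet. Since a ridge lies in exactly two
    facets, $|V_1|=2$. Thus $\Delta=C_d^*$, which satisfies $2h_2=(d-1)r$.

    Now assume that $N\geq2$. Let $\theta\in A_1\setminus\Omega$ and
    $E=\Omega\oplus\k\theta$. By Lemma~\ref{lem:koszul}(1), we have
    $z_j(E)\leq z_j(\Omega)+z_{j-1}(\Omega)$ for all $j$, and
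    \begin{align*}
      z_2(A_1)&\leq z_2(E)+(N-1)z_1(E)+\binom{N-1}{2}z_0(E)\\
      &\leq z_2(\Omega)+Nz_1(\Omega)+\binom N2z_0(\Omega).
    \end{align*}
    The two ends are equal by \eqref{eq:chain}. Since $N-1>0$, it follows that
    $z_1(E)=z_1(\Omega)+r$. By \eqref{eq:z1}, this means that $EA_1=\Omega A_1$.
    As $\theta$ was arbitrary, $A_2=\Omega A_1$. Finally, $z_1(\Omega)=c_1$ by
    \eqref{eq:tight}. Hence $h_2(\Delta)=dr-c_1=(d-1)r/2$.

  \item[Case 3] $k\geq4$. Let $j=\min(k-1,d-1)$. Then $3\leq j\leq d-1$, and
    $0\leq k-1-j\leq N$ because $k\leq n-d$. By \eqref{eq:tight} and
    Proposition~\ref{prop:cj}, the projection $X_T\to L_a$ is onto whenever
    $|T|=j+1$ and $a\in T$.

    Let $a\neq b$, and choose such a set $T$ containing $a$ and $b$. For $x\in V_a$,
    surjectivity gives a function $v$ on $V_b$ with $\omega_b[1_x]=\omega_a[v]$.
    In other words,
    \[
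    1_xw_b+w_av=\alpha+\beta
    \]
    for some functions $\alpha$ on $V_a$ and $\beta$ on $V_b$. Let $y\in V_b$ and
    apply $D=\partial/\partial\xi_y$. We get $1_x1_y+w_aDv=D\alpha+D\beta$, that
    is, $[1_x][1_y]=\omega_a[Dv]$.

    Thus $L_aL_b=\omega_aL_b$, so $\dim L_aL_b\leq r_b$. By symmetry,
    $\dim L_aL_b\leq r_a$. Therefore \eqref{eq:h2} gives
    \[
    2h_2(\Delta)\leq\sum_{a<b}(r_a+r_b)=(d-1)r .\qedhere
    \]
  \end{description}
\end{proof}

\section{Further study}

By Theorem~\ref{thm:rigid}, if $d$ does not divide $n$ and $2\leq k\leq n-d$, then
no balanced normal pseudomanifold attains $m_k(n,d)$.

\begin{prob}
  For $d\geq4$ and $n$ not divisible by $d$, determine the maximum of $b_k$ over
  balanced normal $(d-1)$-dimensional pseudomanifolds with $n$ vertices.
\end{prob}

For $d=3$ and $n=12$, the bipyramid has a larger $b_8$ than the stacked
cross-polytopal spheres, but a smaller $b_9$.

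\begin{prob}
  Determine, for each $k$, the balanced $2$-spheres with $n$ vertices which
  maximize $b_k$.
\end{prob}

\begin{prob}
  Find sharp upper bounds for the other strands of the graded Betti numbers of a
  balanced sphere in terms of its $h$-vector.
\end{prob}

\end{document}
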